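\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setenumerate[1]{label={(\arabic*)}}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Lax}[2]{#1{\,\Downarrow\,}#2}
\newcommand{\TopX}{\Lax{\Top}{X}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
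\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dset}{{\downarrow}}
\newcommand{\uset}{{\uparrow}}

\title{Effective descent in topological lax comma categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterise the effective descent morphisms of the lax comma category \(\TopX\) for every topological \(\bigwedge\)-semilattice \(X\), solving a problem left open by Clementino, Hofmann and Prezado. Neither completeness nor sobriety is needed: the characterisation holds over an arbitrary space \(X\), for every morphism along which pullbacks are formed as in \(\Top\). We make it explicit for complete lattices with the lower topology, for injective spaces and for spaces of closed sets. We also show that the forgetful functor \(\TopX\to\Fam(X)\) need not preserve effective descent morphisms, even when \(X\) is injective.
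\end{abstract}

\section*{Introduction}

Descent in the lax comma categories \(\Lax{\Ord}{X}\) of ordered sets was studied in \cite{CN23,CJ25}, and Clementino and Prezado \cite{CP25} determined their effective descent morphisms for locally complete \(X\). Clementino, Hofmann and Prezado \cite{CHP26} then took up the topological case, an instance of which occurs in the duality theory of \cite{AMS25}. They obtained a criterion under additional hypotheses and posed the general characterisation as an open problem. The present paper solves that problem.

We keep the conventions of \cite{CHP26}, whose results we quote with the numbering of the arXiv version. A space \(X\) carries its \emph{natural order}, in which \(x\leq y\) means that \(x\) lies in all open neighbourhoods of \(y\); thus open sets are down-closed. An object \((A,\alpha)\) of \(\TopX\) is a continuous map \(\alpha\colon A\to X\), and a morphism \(f\colon(A,\alpha)\to(B,\beta)\) is a continuous map with \(\alpha\leq\beta\cdot f\). With sets and arbitrary maps in place of spaces and continuous maps one obtains the category \(\Fam(X)\). Replacing \(X\) by its T0-reflection changes \(\TopX\) only up to equivalence, so that
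\begin{center}
\emph{the base space \(X\) will always be T0.}
\end{center}

We write \(U\) for the ultrafilter functor on \(\Set\) and \(\leadsto\) for convergence. The space \(X\) is a \emph{topological \(\bigwedge\)-semilattice} if its order is complete and all maps \(\bigwedge\colon X^I\to X\) are continuous. In that case every ultrafilter on \(X\) has a smallest convergence point \cite[Theorem~1.15]{CHP26}. For \(\varphi\colon I\to X\) and \(\fu\in UI\), we denote the smallest convergence point of \(U\varphi(\fu)\) by \(\sigma_\fu(\varphi)\). One says that \emph{binary infima preserve smallest convergence points} if
\begin{equation}\label{eq:P}\tag{P}
\sigma_\fu(\varphi\wedge\psi)=\sigma_\fu(\varphi)\wedge\sigma_\fu(\psi)
\qquad\text{for all sets \(I\), all \(\varphi,\psi\colon I\to X\) and all \(\fu\in UI\).}
\end{equation}
Assume \eqref{eq:P}, and assume that \(f\) is already known to be effective for descent in \(\Fam(X)\). Then, by \cite[Theorem~3.9]{CHP26}, \(f\) is effective for descent in \(\TopX\) exactly when it is so in \(\Top\) and
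\begin{equation}\label{eq:C}\tag{C}
w=\bigvee_{\fa} w\wedge\sigma_\fa(\alpha)
\qquad\text{for all \(\fb\leadsto b\) in \(B\) and all \(w\leq\sigma_\fb(\beta)\).}
\end{equation}
Here \(\fa\) ranges over the \emph{liftings} of \(\fb\leadsto b\), that is, the ultrafilters on \(A\) with \(Uf(\fa)=\fb\) which converge to a point of \(f^{-1}(b)\). If \(X\) is moreover a frame, the assumption on \(\Fam(X)\) can be dropped and only \(w=\sigma_\fb(\beta)\) has to be considered \cite[Theorem~3.11]{CHP26}. The difficulty singled out in that paper is whether \(\TopX\to\Fam(X)\) preserves effective descent morphisms, as its counterpart for ordered sets does.

It does not, and the general answer differs from the criterion above in two ways. On the fibres of \(f\), only \emph{continuous} descent data have to be glued. In \eqref{eq:C}, the element \(w\) has to be allowed to \emph{vary along the ultrafilter}.

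In Section~\ref{sec:data} we describe pullbacks and descent data in \(\TopX\) directly over \(\Top\), bypassing \(\Fam(X)\).

In Section~\ref{sec:descent} we prove the characterisation. Theorem~\ref{thm:main} applies, for arbitrary \(X\), to all morphisms along which pullbacks are formed as in \(\Top\). It determines all effective descent morphisms whenever any two points of \(X\) have a common lower bound. The case of topological \(\bigwedge\)-semilattices, which is the problem of \cite{CHP26}, is Theorem~\ref{thm:complete}.

In Section~\ref{sec:special} we work out the conditions for spaces satisfying \eqref{eq:P}, for arbitrary complete lattices with the lower topology, for injective spaces and for spaces of closed sets.

In the last section we show that, for a single injective space \(X\), effective descent in \(\Fam(X)\) is not necessary, and effective descent in \(\Top\) and \(\Fam(X)\) together with \eqref{eq:C} is not sufficient. We also show that \eqref{eq:P} cannot be removed from the known criterion for frames.

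\section{Pullbacks and descent data}\label{sec:data}

As in \cite{NP24}, a morphism \(f\) of a category is \emph{effective for descent} if pullbacks along \(f\) exist and the pullback functor \(f^*\) is monadic. The algebras for the induced monad are the \emph{descent data} for \(f\); see \cite{JT94}. The effective descent morphisms of \(\Top\) were determined by Reiterman and Tholen \cite{RT94}. We only need to know that they are surjective and include the split epimorphisms. We also recall that a continuous map is a pullback-stable quotient map if and only if every ultrafilter convergence in its codomain has a lifting; such maps are called \emph{biquotient} \cite{Mic68,DK70,RT94}.

Three elementary facts on ultrafilters will be used throughout.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} If \(\varphi,\psi\colon I\to X\) satisfy \(\varphi\leq\psi\) on a member of \(\fu\in UI\), and \(U\psi(\fu)\leadsto y\leq z\), then \(U\varphi(\fu)\leadsto z\). This holds because open sets are down-closed.
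\item\label{U2} Given maps \(I\to K\leftarrow J\), two ultrafilters on \(I\) and \(J\) with the same image in \(UK\) are the projections of some ultrafilter on \(I\times_KJ\).
\item\label{U3} For \(\fu\in UI\), let \(I_\fu\) be the space \(I+\{\star\}\) in which \(O\) is open when \(\star\notin O\) or \(O\cap I\in\fu\). Its only ultrafilter convergences are \(\fu\leadsto\star\) and those of the form \(\dot c\leadsto c\), where \(\dot c\) is the principal ultrafilter at \(c\).
\end{enumerate}

For a morphism \(f\colon(A,\alpha)\to(B,\beta)\) of \(\TopX\) we consider the subspaces
\[
\hB=\{(b,x)\in B\times X\mid x\leq\beta(b)\},\qquad
\hA=\{(a,x)\in A\times X\mid x\leq\beta(f(a))\},
\]
the projections \(\pi_B\colon\hB\to B\), \(\pi_X\colon\hB\to X\) and \(\pi_A\colon\hA\to A\), and the map \(\hf\colon\hA\to\hB\) with \(\hf(a,x)=(f(a),x)\). Thus \(\hA\) is the pullback of \(\pi_B\) along \(f\) in \(\Top\). We call \(f\) \emph{\(\wedge\)-continuous} if \(\alpha(a)\wedge x\) exists for all \((a,x)\in\hA\) and the map
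\[
\mu\colon\hA\longrightarrow X,\qquad(a,x)\longmapsto\alpha(a)\wedge x
\]
is continuous. In that case, for maps \(g\colon C\to B\) and \(\gamma\colon C\to X\) with \(\gamma\leq\beta\cdot g\), we put
\[
\alpha\sqcap\gamma\colon A\times_BC\longrightarrow X,\qquad(a,c)\longmapsto\alpha(a)\wedge\gamma(c).
\]
Every morphism is \(\wedge\)-continuous if \(X\) has continuous binary infima, and also if \(X\) is a T1-space. The first part of the next result is the analogue for pullbacks of Niefield's description of products \cite{Nie06}.

\begin{proposition}\label{prop:pullbacks}
\begin{enumerate}
\item A morphism \(f\) is \(\wedge\)-continuous if and only if pullbacks along \(f\) exist and are preserved by \(\TopX\to\Top\).
\item If any two points of \(X\) have a common lower bound, then \(f\) is \(\wedge\)-continuous if and only if pullbacks along \(f\) exist.
\end{enumerate}
\end{proposition}

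\begin{proof}
If \(f\) is \(\wedge\)-continuous and \(g\colon(C,\gamma)\to(B,\beta)\) is a morphism, then \(\alpha\sqcap\gamma\) is continuous, and \((A\times_BC,\alpha\sqcap\gamma)\) has the universal property of the pullback.

Conversely, let \((Q,\delta)\) be a pullback of \(\pi_B\colon(\hB,\pi_X)\to(B,\beta)\) along \(f\), and let \(\kappa\colon Q\to\hA\) be the induced continuous map. The universal property, applied to the one-point objects \((1,y)\), shows that
\[
\dset\alpha(a)\cap\dset x\quad\text{is the disjoint union of the sets}\quad\dset\delta(q),\quad q\in\kappa^{-1}(a,x),
\]
for every \((a,x)\in\hA\). Hence, if \(\kappa\) is a homeomorphism, then \(\mu\) exists and equals \(\delta\cdot\kappa^{-1}\). This proves (1).

Under the hypothesis of (2), the set \(\dset\alpha(a)\cap\dset x\) is non-empty and no two principal down-sets are disjoint, so \(\kappa\) is bijective. Let
\[
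Z=\{(a,x,y)\in\hA\times X\mid y\leq\alpha(a),\ y\leq x\},
\]
with projection \(r\colon Z\to\hA\). Equipped with the map \((a,x,y)\mapsto y\), the space \(Z\) is the vertex of a cone over \(f\) and \(\pi_B\); therefore \(\kappa^{-1}\cdot r\) is continuous. For open sets \(O\subseteq\hA\) and \(\varnothing\neq W\subseteq X\) we have \(r(Z\cap(O\times W))=O\), because any three points of \(X\) have a common lower bound. So \(r\) is an open surjection, and \(\kappa^{-1}\) is continuous.
\end{proof}

Let \(f\) be \(\wedge\)-continuous and let \(b\in B\). A map \(\theta\colon f^{-1}(b)\to X\), continuous or not, is \emph{compatible} if
\[
\theta(a)\leq\alpha(a)\quad\text{and}\quad\alpha(a')\wedge\theta(a)\leq\theta(a')\qquad\text{for all \(a,a'\in f^{-1}(b)\).}
\]
These are the descent data for families used in \cite{Pre24,CP25}. We say that \(\theta\) \emph{glues} if there is \(w\leq\beta(b)\) with \(\theta(a)=\alpha(a)\wedge w\) for all \(a\in f^{-1}(b)\). For a continuous map \(g\colon C\to B\) we consider the ordered sets
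\begin{align*}
L(g)&=\{\gamma\in\Top(C,X)\mid\gamma\leq\beta\cdot g\},\\
M(g)&=\{\delta\in\Top(A\times_BC,X)\mid\delta(-,c)\text{ is compatible for every }c\in C\},
\end{align*}
and the monotone map \(\Phi_g\colon L(g)\to M(g)\) given by \(\Phi_g(\gamma)=\alpha\sqcap\gamma\).

\begin{proposition}\label{prop:reduction}
A \(\wedge\)-continuous morphism \(f\) is effective for descent in \(\TopX\) if and only if it is effective for descent in \(\Top\) and \(\Phi_g\) is an order isomorphism for every continuous map \(g\colon C\to B\).
\end{proposition}

\begin{proof}
We first describe the two comparison functors. A descent datum for \(f\) in \(\Top\) is a triple \(\mathsf E=(E,p,\xi)\), with \(p\colon E\to A\) and algebra structure \(\xi\colon A\times_BE\to E\). The comparison functor \(K_0\) for \(\Top\) sends \(g\colon C\to B\) to \((A\times_BC,\pi_1,\xi)\), where \(\xi(a',(a,c))=(a',c)\), and it sends a map \(h\) over \(B\) to \(1_A\times_Bh\).

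The functor \(\TopX\to\Top\) is faithful and preserves pullbacks along \(f\). Hence a descent datum for \(f\) in \(\TopX\) is a pair \((\mathsf E,\varepsilon)\), where \(\mathsf E\) is as above and \(\varepsilon\colon E\to X\) is a continuous map making \(p\) and \(\xi\) morphisms of \(\TopX\):
\[
\varepsilon\leq\alpha\cdot p,\qquad\alpha(a)\wedge\varepsilon(e)\leq\varepsilon(\xi(a,e))\quad\text{for all }(a,e)\in A\times_BE.
\]
A morphism \((\mathsf E,\varepsilon)\to(\mathsf E',\varepsilon')\) is a morphism \(k\colon\mathsf E\to\mathsf E'\) with \(\varepsilon\leq\varepsilon'\cdot k\). In particular, \((K_0(g),\delta)\) is a descent datum precisely when \(\delta\in M(g)\). An object of \(\TopX\) over \((B,\beta)\) is a pair \((g,\gamma)\) with \(\gamma\in L(g)\), and the comparison functor \(K\) for \(\TopX\) sends it to \((K_0(g),\Phi_g(\gamma))\). For \(h\colon g\to g'\) over \(B\) and \(\gamma'\in L(g')\),
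\begin{equation}\label{eq:natural}
\Phi_{g'}(\gamma')\cdot K_0(h)=\Phi_g(\gamma'\cdot h).
\end{equation}

Suppose that \(K_0\) is an equivalence and that all \(\Phi_g\) are order isomorphisms. Every descent datum is then isomorphic to some \((K_0(g),\delta)\), which equals \(K(g,\Phi_g^{-1}(\delta))\). By \eqref{eq:natural}, a morphism \(K(g,\gamma)\to K(g',\gamma')\) is of the form \(K_0(h)\) for a unique \(h\), and \(\Phi_g(\gamma)\leq\Phi_g(\gamma'\cdot h)\). Thus \(\gamma\leq\gamma'\cdot h\), and \(K\) is an equivalence.

Suppose now that \(K\) is an equivalence. Every \(\mathsf E\) underlies the descent datum \((\mathsf E,\alpha\cdot p)\), so \(K_0\) is essentially surjective. The inequality required of a morphism is automatic when its codomain is \((g',\beta\cdot g')\) or \(K(g',\beta\cdot g')=(K_0(g'),\alpha\cdot\pi_1)\), so \(K_0\) is fully faithful. If \(\Phi_g(\gamma)\leq\Phi_g(\gamma')\), then the identity of \(K_0(g)\) is a morphism \(K(g,\gamma)\to K(g,\gamma')\). It comes from a morphism \((g,\gamma)\to(g,\gamma')\), whose underlying map must be \(1_C\); hence \(\gamma\leq\gamma'\). Finally, for \(\delta\in M(g)\) there is an isomorphism \(K_0(h)\colon(K_0(g),\delta)\to K(g',\gamma')\), for some \((g',\gamma')\) and \(h\). By \eqref{eq:natural}, \(\delta=\Phi_g(\gamma'\cdot h)\).
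\end{proof}

When \(X\) has a bottom element, the necessity of effective descent in \(\Top\) is known from \cite{NP24}; see also \cite[Lemma~3.1]{CHP26}.

\begin{remark}\label{rem:fam}
The maps \(\Phi_g\) are all order embeddings if and only if, for all \(b\in B\) and \(x,w\leq\beta(b)\),
\begin{equation}\label{eq:S}\tag{S}
\big(\alpha(a)\wedge x\leq w\text{ for all }a\in f^{-1}(b)\big)\implies x\leq w.
\end{equation}
For complete \(X\) this says that \(x=\bigvee_{a\in f^{-1}(b)}\alpha(a)\wedge x\) whenever \(x\leq\beta(b)\). The proof above also works with \(\Set\) in place of \(\Top\). It shows that \(f\) is effective for descent in \(\Fam(X)\) if and only if it is surjective, satisfies \eqref{eq:S}, and \emph{all} compatible maps on its fibres glue; compare \cite[Lemma~4.4]{Pre24} and \cite[Lemma~2.1]{CP25}.
\end{remark}

\section{Effective descent}\label{sec:descent}

A \emph{weighted convergence} in \((B,\beta)\) is a pair \((\fc,b)\), where \(\fc\) is an ultrafilter on \(\hB\) and \(U\pi_B(\fc)\leadsto b\). A \emph{lifting} of \((\fc,b)\) is an ultrafilter \(\fd\) on \(\hA\) such that \(U\hf(\fd)=\fc\) and \(U\pi_A(\fd)\) converges to a point of \(f^{-1}(b)\). By \ref{U2}, the ultrafilters \(U\pi_A(\fd)\) obtained in this way are exactly the liftings of \(U\pi_B(\fc)\leadsto b\).

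For a \(\wedge\)-continuous morphism \(f\colon(A,\alpha)\to(B,\beta)\) we consider three conditions.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The map \(f\colon A\to B\) is effective for descent in \(\Top\).
\item\label{D2} For every \(b\in B\), every continuous compatible map \(f^{-1}(b)\to X\) glues.
\item\label{D3} For every weighted convergence \((\fc,b)\) and every \(w\leq\beta(b)\): if \(U\mu(\fd)\leadsto w\) for all liftings \(\fd\) of \((\fc,b)\), then \(U\pi_X(\fc)\leadsto w\).
\end{enumerate}
Informally, \ref{D3} concerns points \(b_i\) converging to \(b\) and carrying weights \(x_i\leq\beta(b_i)\). It asks that \(x_i\) converge to \(w\) as soon as \(\alpha(a_i)\wedge x_i\) does so for all points \(a_i\) over \(b_i\) which converge to a point over \(b\).

\begin{lemma}\label{lem:S}
Condition \ref{D3} implies \eqref{eq:S}.
\end{lemma}

\begin{proof}
Let \(x,w\leq\beta(b)\) satisfy the premise of \eqref{eq:S}, and let \(\fc\) be principal at \((b,x)\). Every lifting \(\fd\) of \((\fc,b)\) contains \(f^{-1}(b)\times\{x\}\), and \(\mu\leq w\) on this set. So \(U\mu(\fd)\leadsto w\) by \ref{U1}. Now \ref{D3} gives \(\dot x\leadsto w\), that is, \(x\leq w\).
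\end{proof}

The necessity of \ref{D3} will be tested on a space of the form \ref{U3}, as is done for \eqref{eq:C} in the proof of \cite[Theorem~3.9]{CHP26}. Here the test space is built on \(\hB\) rather than on \(B\).

\begin{theorem}\label{thm:main}
Let \(X\) be any T0-space. A \(\wedge\)-continuous morphism of \(\TopX\) is effective for descent if and only if it satisfies \ref{D1}, \ref{D2} and \ref{D3}.
\end{theorem}

\begin{proof}
Assume the three conditions, and let \(g\colon C\to B\) be continuous. By Lemma~\ref{lem:S}, \(\Phi_g\) is an order embedding. By Proposition~\ref{prop:reduction}, it remains to show that it is surjective.

Let \(\delta\in M(g)\). For each \(c\in C\), the map \(\delta(-,c)\colon f^{-1}(g(c))\to X\) is continuous and compatible. Hence \ref{D2} provides a map \(\gamma\colon C\to X\) with \(\gamma\leq\beta\cdot g\) and \(\delta=\alpha\sqcap\gamma\). To prove that \(\gamma\) is continuous, let \(\fz\leadsto c\) in \(C\), and let \(\fc\) be the image of \(\fz\) under \(\langle g,\gamma\rangle\colon C\to\hB\). Then \((\fc,g(c))\) is a weighted convergence. Let \(\fd\) be a lifting of it, with \(U\pi_A(\fd)\leadsto a\) and \(f(a)=g(c)\). The set \(A\times_BC\) is the pullback of \(\hf\) and \(\langle g,\gamma\rangle\), with projections
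\[
t\colon A\times_BC\longrightarrow\hA,\quad(a',c')\longmapsto(a',\gamma(c')),
\qquad\text{and}\qquad\pi_2\colon A\times_BC\longrightarrow C.
\]
By \ref{U2} there is an ultrafilter \(\fw\) on \(A\times_BC\) with \(Ut(\fw)=\fd\) and \(U\pi_2(\fw)=\fz\). Its projections to \(A\) and \(C\) converge to \(a\) and \(c\), so \(\fw\leadsto(a,c)\). Since \(\mu\cdot t=\delta\) is continuous,
\[
U\mu(\fd)=U\delta(\fw)\leadsto\delta(a,c)\leq\gamma(c).
\]
Thus \(U\mu(\fd)\leadsto\gamma(c)\) for every lifting \(\fd\), and \ref{D3} yields \(U\gamma(\fz)=U\pi_X(\fc)\leadsto\gamma(c)\). Hence \(\gamma\in L(g)\) and \(\delta=\Phi_g(\gamma)\).

Conversely, let \(f\) be effective for descent. Proposition~\ref{prop:reduction} gives \ref{D1} and, for one-point spaces \(C\), both \ref{D2} and \eqref{eq:S}. To prove \ref{D3}, let \((\fc,b)\) be a weighted convergence, and let \(w\leq\beta(b)\) be such that \(U\mu(\fd)\leadsto w\) for all its liftings \(\fd\). On the space \(C=\hB_\fc\) of \ref{U3}, define \(g\colon C\to B\) and \(\gamma\colon C\to X\) by
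\[
g(b',x)=b',\quad g(\star)=b,\qquad\gamma(b',x)=x,\quad\gamma(\star)=w.
\]
Then \(g\) is continuous and \(\gamma\leq\beta\cdot g\). We claim that \(\delta=\alpha\sqcap\gamma\) is continuous. Let \(\fw\leadsto(a,c)\) in \(A\times_BC\). There are two cases.
\begin{itemize}
\item \(U\pi_2(\fw)=\dot c\). Then \(\fw\) contains the subspace \(f^{-1}(g(c))\times\{c\}\), on which \(\delta\) is the continuous map \(\mu(-,\gamma(c))\). Hence \(U\delta(\fw)\leadsto\delta(a,c)\).
\item \(U\pi_2(\fw)=\fc\) and \(c=\star\). Then \(\fw\) restricts to an ultrafilter \(\fd\) on the set \(A\times_B\hB\cong\hA\), and \(U\pi_A(\fd)\leadsto a\in f^{-1}(b)\). So \(\fd\) is a lifting of \((\fc,b)\), and \(U\mu(\fd)\leadsto w\). Consider the map \(\nu=\langle\pi_A,\mu\rangle\colon\hA\to\hA\). We have \(\mu\cdot\nu=\mu\), and \(U\nu(\fd)\leadsto(a,w)\) in the subspace \(\hA\) of \(A\times X\). By continuity of \(\mu\),
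\[
U\delta(\fw)=U\mu(\fd)=U\mu(U\nu(\fd))\leadsto\mu(a,w)=\delta(a,\star).
\]
\end{itemize}
This proves the claim, so \(\delta\in M(g)\). By Proposition~\ref{prop:reduction}, \(\delta=\alpha\sqcap\gamma'\) for some \(\gamma'\in L(g)\), and \eqref{eq:S} forces \(\gamma'=\gamma\). Therefore \(\gamma\) is continuous, and \(U\pi_X(\fc)=U\gamma(\fc)\leadsto w\).
\end{proof}

Together with Proposition~\ref{prop:pullbacks}, this gives:

\begin{corollary}\label{cor:codirected}
Assume that any two points of \(X\) have a common lower bound, as is the case when \(X\) has a bottom element or binary infima. Then a morphism of \(\TopX\) is effective for descent if and only if it is \(\wedge\)-continuous and satisfies \ref{D1}, \ref{D2} and \ref{D3}.
\end{corollary}

\begin{remark}
The only morphisms left undecided by Theorem~\ref{thm:main} are those along which pullbacks exist but are not formed as in \(\Top\). They can occur only if two points of \(X\) have no common lower bound, and we do not treat them here.
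\end{remark}

For a topological \(\bigwedge\)-semilattice, \(U\varphi(\fu)\leadsto y\) is equivalent to \(\sigma_\fu(\varphi)\leq y\), and \(\sigma_\fu(\varphi)\) is monotone in \(\varphi\), both by \ref{U1}. The solution of the problem of \cite{CHP26} therefore takes the following form, which is the topological counterpart of \cite[Theorem~3.1]{CP25}.

\begin{theorem}\label{thm:complete}
Let \(X\) be a topological \(\bigwedge\)-semilattice. A morphism \(f\colon(A,\alpha)\to(B,\beta)\) is effective for descent in \(\TopX\) if and only if:
\begin{enumerate}
\item the map \(f\) is effective for descent in \(\Top\);
\item for every \(b\in B\), every continuous compatible map \(\theta\colon f^{-1}(b)\to X\) and every \(a\in f^{-1}(b)\),
\[
\theta(a)=\alpha(a)\wedge\bigvee_{a'\in f^{-1}(b)}\theta(a');
\]
\item for every weighted convergence \((\fc,b)\) in \((B,\beta)\),
\begin{equation}\label{eq:W}\tag{W}
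\sigma_\fc(\pi_X)=\bigvee\{\sigma_\fd(\mu)\mid\fd\text{ is a lifting of }(\fc,b)\}.
\end{equation}
\end{enumerate}
These conditions are equivalent to \ref{D1}, \ref{D2} and \ref{D3}, respectively. If \(X\) is a frame, the second one always holds.
\end{theorem}

\begin{proof}
Let \(\theta\) be compatible and put \(v=\bigvee_{a'}\theta(a')\leq\beta(b)\). If \(\theta=\alpha(-)\wedge w\), then \(v\leq w\), so that \(\theta\leq\alpha(-)\wedge v\leq\theta\). Hence (2) is equivalent to \ref{D2}. In a frame, \(\alpha(a)\wedge v=\bigvee_{a'}\alpha(a)\wedge\theta(a')=\theta(a)\).

Let \(s\) be the right-hand side of \eqref{eq:W}. From \(\mu\leq\pi_X\cdot\hf\) and \(\pi_X\leq\beta\cdot\pi_B\) we get \(s\leq\sigma_\fc(\pi_X)\leq\beta(b)\). For the pair \((\fc,b)\), condition \ref{D3} says that \(s\leq w\leq\beta(b)\) implies \(\sigma_\fc(\pi_X)\leq w\), and this is equivalent to \(\sigma_\fc(\pi_X)=s\). Now apply Theorem~\ref{thm:main}.
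\end{proof}

\section{Special base spaces}\label{sec:special}

\begin{center}
\emph{In this section and the next, \(X\) is a topological \(\bigwedge\)-semilattice.}
\end{center}

It was observed in \cite[Lemma~3.5]{CHP26} that preservation of effective descent morphisms by \(\TopX\to\Fam(X)\) comes down to the continuity of compatible maps. We begin with a condition on \(X\) which makes this continuity automatic.

Recall that the \emph{lower topology} of a complete lattice has the sets \(\uset u\) as subbasic closed sets, and makes it a topological \(\bigwedge\)-semilattice \cite[Lemma~1.9]{CHP26}. An ultrafilter converges to \(y\) precisely when all subbasic closed sets belonging to it contain \(y\). For this topology we therefore have
\begin{equation}\label{eq:liminf}
\sigma_\fu(\varphi)=\bigvee\{u\in X\mid\varphi^{-1}(\uset u)\in\fu\}.
\end{equation}

\begin{proposition}\label{prop:automatic}
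Assume that \(\sigma_\fu\big(\sigma_\fu(\varphi)\wedge\varphi\big)=\sigma_\fu(\varphi)\) for all \(\varphi\colon I\to X\) and \(\fu\in UI\). Then every compatible map is continuous, and \(\TopX\to\Fam(X)\) preserves effective descent morphisms. The assumption holds if \(X\) satisfies \eqref{eq:P}, and also if \(X\) carries the lower topology.
\end{proposition}

\begin{proof}
Let \(\theta\colon f^{-1}(b)\to X\) be compatible, let \(\fa\leadsto a\) in \(f^{-1}(b)\), and put \(s=\sigma_\fa(\theta)\). Then \(s\leq\sigma_\fa(\alpha)\leq\alpha(a)\), and hence
\[
s\wedge\theta(a')\leq\alpha(a)\wedge\theta(a')\leq\theta(a)\qquad\text{for all }a'\in f^{-1}(b).
\]
It follows that \(s=\sigma_\fa(s\wedge\theta)\leq\theta(a)\), so \(\theta\) is continuous. Preservation now follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:S} and Remark~\ref{rem:fam}.

The assumption is an instance of \eqref{eq:P}. For the lower topology, if \(\varphi^{-1}(\uset u)\in\fu\), then \(u\leq\sigma_\fu(\varphi)\), so \(\varphi\) and \(\sigma_\fu(\varphi)\wedge\varphi\) have the same inverse image of \(\uset u\). The assumption then follows from \eqref{eq:liminf}.
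\end{proof}

In particular, the hypothesis on \(f\) in \cite[Theorem~3.9]{CHP26} is a necessary condition in the setting of that theorem.

\begin{corollary}\label{cor:P}
Assume \eqref{eq:P}. A morphism is effective for descent in \(\TopX\) if and only if it is so in \(\Top\) and in \(\Fam(X)\) and satisfies \eqref{eq:C}.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:complete}, Proposition~\ref{prop:automatic} and Remark~\ref{rem:fam}, it suffices to show that \ref{D3} is equivalent to \eqref{eq:C}. For a weighted convergence \((\fc,b)\), put \(\fb=U\pi_B(\fc)\) and \(w=\sigma_\fc(\pi_X)\leq\sigma_\fb(\beta)\). A lifting \(\fd\) with \(U\pi_A(\fd)=\fa\) has \(\sigma_\fd(\mu)=w\wedge\sigma_\fa(\alpha)\), so \eqref{eq:W} is the equation in \eqref{eq:C} for this \(w\). Every \(w\leq\sigma_\fb(\beta)\) occurs: take for \(\fc\) the image of \(\fb\) under \(b'\mapsto(b',\beta(b')\wedge w)\).
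\end{proof}

For an object \((A,\alpha)\) and \(u\in X\), let \(A_u\) be the closed set \(\alpha^{-1}(\uset u)\). A criterion in terms of these sets is given in \cite[Theorem~3.16]{CHP26} for completely distributive lattices. The next result needs neither distributivity nor continuity of the lattice.

\begin{theorem}\label{thm:lower}
Let \(X\) be any complete lattice with the lower topology. A morphism \(f\colon(A,\alpha)\to(B,\beta)\) is effective for descent in \(\TopX\) if and only if:
\begin{enumerate}
\item it is effective for descent in \(\Top\);
\item it is effective for descent in \(\Fam(X)\);
\item for every \(u\in X\) and every convergence \(\fb\leadsto b\) in \(B\) with \(B_u\in\fb\),
\[
u=\bigvee\{v\leq u\mid A_v\text{ belongs to some lifting of }\fb\leadsto b\}.
\]
\end{enumerate}
The third condition is equivalent to \ref{D3}. If \(X\) is a frame, the second one can be omitted.
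\end{theorem}

\begin{proof}
Let \((\fc,b)\) be a weighted convergence and \(\fb=U\pi_B(\fc)\). Put
\[
J=\{u\mid\pi_X^{-1}(\uset u)\in\fc\},\qquad
T=\{v\mid A_v\text{ belongs to some lifting of }\fb\leadsto b\}.
\]
For a lifting \(\fd\) of \((\fc,b)\), we have \(\mu^{-1}(\uset v)\in\fd\) if and only if \(A_v\in U\pi_A(\fd)\) and \(v\in J\). By \eqref{eq:liminf}, equation \eqref{eq:W} thus reads
\[
\bigvee J=\bigvee(J\cap T).
\]
The set \(J\) is down-closed, and \(B_u\in\fb\) for all \(u\in J\). So (3) gives \(u\leq\bigvee(J\cap T)\) for all \(u\in J\), and \eqref{eq:W} follows. Conversely, given \(\fb\leadsto b\) with \(B_u\in\fb\), let \(\fc\) be the image of \(\fb\) under \(b'\mapsto(b',\beta(b')\wedge u)\). Then \(J=\dset u\), and \eqref{eq:W} is the equation in (3).

In the presence of \ref{D1} and \ref{D3}, condition (2) is equivalent to \ref{D2}, by Lemma~\ref{lem:S}, Remark~\ref{rem:fam} and Proposition~\ref{prop:automatic}. Theorem~\ref{thm:complete} completes the proof.
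\end{proof}

\begin{example}
The base space relevant to \cite{AMS25} is \(\mathbb N\), ordered by reverse divisibility and with the lower topology. It is a frame, since it is distributive and every greatest common divisor is attained on a finite subset. Here \(A_n\) consists of the points \(a\) for which \(\alpha(a)\) divides \(n\). Thus \(f\) is effective for descent if and only if it is so in \(\Top\) and, for every \(n\) and every convergence in \(B_n\), the multiples \(m\) of \(n\) for which this convergence lifts to \(A_m\) have greatest common divisor \(n\).
\end{example}

We turn to spaces which are injective with respect to embeddings. They are topological \(\bigwedge\)-semilattices with continuous binary suprema, and each of their points has a neighbourhood base of sets of the form \(\dset k\); see \cite{Sco72} and \cite[Lemma~1.11]{CHP26}. We write \(k\gg l\) if \(\dset k\) is a neighbourhood of \(l\); this is the way above relation. For these spaces \ref{D3} becomes a condition on open covers, modelled on the description of biquotient maps in \cite{Mic68,DK70}.

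\begin{theorem}\label{thm:injective}
Let \(X\) be injective. A morphism \(f\colon(A,\alpha)\to(B,\beta)\) is effective for descent if and only if it satisfies \ref{D1}, \ref{D2} and the following condition. Whenever \(k\gg l\) in \(X\), \(b\in B\), and \(\mathcal U\) is a family of open subsets of \(A\) covering \(f^{-1}(b)\), there are a finite union \(O\) of members of \(\mathcal U\) and a neighbourhood \(V\) of \(b\) such that, for all \(b'\in V\) and \(x\leq\beta(b')\),
\[
\bigvee_{a\in O\cap f^{-1}(b')}\alpha(a)\wedge x\leq l\quad\implies\quad x\leq k.
\]
\end{theorem}

\begin{proof}
We show that the condition is equivalent to \ref{D3}. For fixed \(l\) and open \(O\subseteq A\), put
\[
Z_O=\{(a,x)\in\hA\mid a\in O,\ \mu(a,x)\not\leq l\},\qquad N_O=\hB\setminus\hf(Z_O).
\]
Then \(N_{O\cup O'}=N_O\cap N_{O'}\), and the property required of \(O\) and \(V\) is
\begin{equation}\label{eq:cover}
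N_O\cap\pi_B^{-1}(V)\subseteq\pi_X^{-1}(\dset k).
\end{equation}

Assume \ref{D3}, and suppose that the condition fails for some \(k\gg l\), \(b\) and \(\mathcal U\). As \(O\) and \(V\) vary, the sets \((N_O\cap\pi_B^{-1}(V))\setminus\pi_X^{-1}(\dset k)\) form a filter base. Let \(\fc\) be an ultrafilter containing them, so that \((\fc,b)\) is a weighted convergence. Each lifting \(\fd\) contains \(\pi_A^{-1}(O)\cap\hf^{-1}(N_O)\) for some \(O\in\mathcal U\), and \(\mu\leq l\) on this set. By \eqref{eq:W}, \(U\pi_X(\fc)\leadsto l\). Hence \(\pi_X^{-1}(\dset k)\in\fc\), contrary to the choice of \(\fc\).

Conversely, assume the condition, and let \((\fc,b)\) and \(w\) satisfy the premise of \ref{D3}. Given \(k\gg w\), we must show that \(\pi_X^{-1}(\dset k)\in\fc\). The interior of \(\dset k\) contains a neighbourhood \(\dset l\) of \(w\), so \(k\gg l\gg w\). The family \(\mathcal U\) of all open \(O\subseteq A\) with \(N_O\in\fc\) is closed under finite unions, and we claim that it covers \(f^{-1}(b)\). Otherwise there is \(a\in f^{-1}(b)\) with \(\hf(Z_O)\in\fc\) for all open neighbourhoods \(O\) of \(a\). The sets \(Z_O\cap\hf^{-1}(N)\), for such \(O\) and \(N\in\fc\), then form a filter base. An ultrafilter \(\fd\) containing them is a lifting of \((\fc,b)\) with \(\dset l\notin U\mu(\fd)\), contradicting \(U\mu(\fd)\leadsto w\). So the condition yields \eqref{eq:cover} for some \(O\in\mathcal U\) and some \(V\), and the left-hand side of \eqref{eq:cover} belongs to \(\fc\).
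\end{proof}

Let \(P\) be a locally compact Hausdorff space. We denote by \(\Gamma P\) the set of closed subsets of \(P\), with basic open sets \(\{F\mid F\cap K=\varnothing\}\) for compact \(K\subseteq P\). This is the exponential \(\mathbb S^P\) of the Sierpi\'nski space, and hence it is injective. Its natural order is inclusion, and continuous maps \(\alpha\colon A\to\Gamma P\) correspond bijectively to closed subsets of \(A\times P\), via
\[
R_\alpha=\{(a,p)\in A\times P\mid p\in\alpha(a)\}.
\]
For a one-point space \(P\), the following result is \cite[Example~3.14]{CHP26}.

\begin{theorem}\label{thm:hyper}
A morphism \(f\colon(A,\alpha)\to(B,\beta)\) is effective for descent in \(\Lax{\Top}{\Gamma P}\) if and only if it is effective for descent in \(\Top\) and the restriction \(R_\alpha\to R_\beta\) of \(f\times1_P\) is biquotient.
\end{theorem}

\begin{proof}
Assume the two conditions, and let \(g\colon C\to B\) be continuous. The projection
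\[
q\colon\{(a,c,p)\in(A\times_BC)\times P\mid p\in\alpha(a)\}\longrightarrow\{(c,p)\in C\times P\mid p\in\beta(g(c))\}
\]
is a pullback of \(R_\alpha\to R_\beta\), hence a quotient map. The elements of \(L(g)\) correspond to the closed subsets of its codomain. The elements of \(M(g)\) correspond to the closed subsets of its domain which are unions of fibres of \(q\). Under these correspondences \(\Phi_g\) is inverse image along \(q\), so it is an order isomorphism, and Proposition~\ref{prop:reduction} applies.

Conversely, let \(f\) be effective for descent, so that \ref{D1} and \ref{D3} hold. Let \(\mathfrak r\leadsto(b,p)\) in \(R_\beta\). Replacing points of \(P\) by singletons gives injective maps \(j\colon R_\beta\to\hB\) and \(j'\colon R_\alpha\to\hA\). Put \(\fc=Uj(\mathfrak r)\). As \(p\) has a compact neighbourhood, \(U\pi_X(\fc)\) does not converge to \(\varnothing\). By \ref{D3}, there is a lifting \(\fd\) of \((\fc,b)\), say with \(U\pi_A(\fd)\leadsto a\in f^{-1}(b)\), such that \(U\mu(\fd)\) does not converge to \(\varnothing\). Therefore \(\fd\) contains
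\[
\{(a',F)\in\hA\mid\alpha(a')\cap F\neq\varnothing\}\cap\hf^{-1}(j(R_\beta))=j'(R_\alpha).
\]
So \(\fd\) comes from an ultrafilter on \(R_\alpha\) which is mapped to \(\mathfrak r\) and converges to \((a,p)\) in \(A\times P\). Since \(R_\alpha\) is closed, \((a,p)\in R_\alpha\), and we have found a lifting of \(\mathfrak r\leadsto(b,p)\).
\end{proof}

\section{Counterexamples}\label{sec:counter}

We first answer the question of preservation.

\begin{theorem}\label{thm:fam}
Let \(P\) be a locally compact Hausdorff space. The forgetful functor \(\Lax{\Top}{\Gamma P}\to\Fam(\Gamma P)\) preserves effective descent morphisms if and only if \(P\) is discrete.
\end{theorem}

\begin{proof}
If \(P\) is discrete, then \(\Gamma P\) is a power set with the lower topology, and Proposition~\ref{prop:automatic} applies.

Let \(p_0\in P\) be a non-isolated point. Define \(\alpha\colon P\to\Gamma P\) by \(\alpha(p)=\{p\}\); it is continuous because the diagonal of \(P\) is closed. The morphism \(f\colon(P,\alpha)\to(1,P)\) is a split epimorphism in \(\Top\), and \(R_\alpha\to R_\beta\) is a homeomorphism. By Theorem~\ref{thm:hyper}, \(f\) is effective for descent in \(\Lax{\Top}{\Gamma P}\). The map \(\theta(p)=\{p\}\setminus\{p_0\}\) is compatible. It does not glue, since \(\theta=\alpha(-)\cap F\) forces \(F=P\setminus\{p_0\}\), which is not closed. By Remark~\ref{rem:fam}, \(f\) is not effective for descent in \(\Fam(\Gamma P)\).
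\end{proof}

Thus the conditions of Corollary~\ref{cor:P} are not necessary for \(X=\Gamma[0,1]\). A familiar quotient map which is not biquotient shows that they are not sufficient either, even for morphisms between discrete spaces.

\begin{example}\label{ex:countable}
Let \(X=\Gamma[0,1]\), let \(A\) be the discrete space of countable closed subsets of \([0,1]\), and let \(\alpha(F)=F\). The morphism \(f\colon(A,\alpha)\to(1,[0,1])\) is a split epimorphism in \(\Top\). Every closed set is the supremum of the singletons it contains, so \eqref{eq:S} holds. Since \(A\) is discrete, this is the same as \eqref{eq:C}.

If \(\theta\) is compatible and \(T=\bigcup_{F\in A}\theta(F)\), then \(\theta(F)=F\cap T\) for all \(F\in A\). So \(T\) meets every countable closed set in a closed set. It is therefore sequentially closed, hence closed, and \(\theta\) glues. Thus \(f\) is effective for descent in \(\Fam(X)\).

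However, \(R_\alpha\) is the topological sum of all \(F\in A\), and a convergent ultrafilter on it contains one of the summands. An ultrafilter on \([0,1]\) which contains all complements of countable sets converges, by compactness, and has no lifting to \(R_\alpha\). By Theorem~\ref{thm:hyper}, \(f\) is not effective for descent in \(\TopX\).
\end{example}

\begin{remark}
None of \ref{D1}, \ref{D2} and \ref{D3} follows from the other two. For \ref{D1}, take \(X=1\). For \ref{D3}, take Example~\ref{ex:countable}. For \ref{D2}, let \(X\) be the five-element lattice with three atoms \(x_1,x_2,x_3\), and consider the morphism from the discrete family \((x_1,x_2,x_3)\) to \((1,\top)\). It satisfies \ref{D1} and, by Theorem~\ref{thm:lower}, also \ref{D3}, but the compatible family \((x_1,x_2,\bot)\) does not glue.
\end{remark}

Within a class which includes all injective spaces, we can say exactly when the criterion of \cite[Theorem~3.11]{CHP26} is valid.

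\begin{proposition}\label{prop:sharp}
Assume that \(s\vee-\colon X\to X\) is continuous for every \(s\in X\). Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item A morphism \(f\colon(A,\alpha)\to(B,\beta)\) is effective for descent in \(\TopX\) whenever it is so in \(\Top\) and \(\sigma_\fb(\beta)=\bigvee_\fa\sigma_\fa(\alpha)\) for all \(\fb\leadsto b\) in \(B\), with \(\fa\) ranging over the liftings of \(\fb\leadsto b\).
\item \(X\) is a frame and satisfies \eqref{eq:P}.
\end{enumerate}
\end{proposition}

\begin{proof}
That (ii) implies (i) is part of \cite[Theorem~3.11]{CHP26}. Assume (i). It applies to the morphism from a non-empty discrete family \((x_i)_{i\in I}\) to \((1,\bigvee_ix_i)\). Condition \eqref{eq:S} for this morphism gives \(w\wedge\bigvee_ix_i=\bigvee_iw\wedge x_i\) for all \(w\in X\), so \(X\) is a frame.

Let \(\varphi,\psi\colon I\to X\) and \(\fu\in UI\), and put \(s=\sigma_\fu(\varphi)\). On \(B=I_\fu\), define maps \(\alpha_0\leq\beta\) by
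\[
\alpha_0(i)=\varphi(i),\qquad\beta(i)=s\vee\varphi(i),\qquad\alpha_0(\star)=\beta(\star)=s.
\]
The map \(\alpha_0\) is continuous, and hence so is \(\beta=s\vee\alpha_0\). Let \((A,\alpha)\) be the sum of \((B,\alpha_0)\) and the discrete object \((I,\beta|_I)\), and let \(f\colon(A,\alpha)\to(B,\beta)\) be the evident morphism. It is a split epimorphism in \(\Top\). The equation in (i) holds for \(\fu\leadsto\star\) and for the principal convergence at \(\star\) thanks to the first summand, and for the principal convergences at points of \(I\) thanks to the second. So \(f\) is effective for descent.

Let \(\fc\) be the image of \(\fu\) under \(i\mapsto(i,s\wedge\psi(i))\). The weighted convergence \((\fc,\star)\) has a single lifting, which lies over the first summand. Hence \eqref{eq:W} gives
\[
\sigma_\fu\big(\sigma_\fu(\varphi)\wedge\psi\big)=\sigma_\fu(\varphi\wedge s\wedge\psi)\leq\sigma_\fu(\varphi\wedge\psi).
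\]
The same inequality for the pair formed by \(\psi\) and the constant map \(\sigma_\fu(\varphi)\) reads \(\sigma_\fu(\psi)\wedge\sigma_\fu(\varphi)\leq\sigma_\fu(\psi\wedge\sigma_\fu(\varphi))\). Together they give one inequality in \eqref{eq:P}, and the other holds by monotonicity.
\end{proof}

\begin{example}
Let \(X\) be the algebra of measurable subsets of \([0,1]\) modulo null sets, with Lebesgue measure \(\lambda\). It is a complete Boolean algebra, hence a frame. Take the sets \(\{x\mid\lambda(x\setminus y)<\varepsilon\}\), for \(\varepsilon>0\), as basic neighbourhoods of \(y\). The natural order is then the given one, and the maps \(s\vee-\) are continuous. The maps \(\bigwedge\colon X^I\to X\) are continuous as well: for finite \(J\subseteq I\),
\[
\lambda\Big(\bigwedge_{i\in I}x_i\setminus\bigwedge_{i\in I}y_i\Big)\leq\sum_{j\in J}\lambda(x_j\setminus y_j)+\lambda\Big(\bigwedge_{j\in J}y_j\setminus\bigwedge_{i\in I}y_i\Big),
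\]
and the last term is arbitrarily small for suitable \(J\).

Let \(\varphi(n)\) be the set of numbers whose \(n\)-th binary digit is \(1\), and let \(\psi(n)\) be its complement. For every \(y\), both \(\lambda(\varphi(n)\setminus y)\) and \(\lambda(\psi(n)\setminus y)\) tend to \((1-\lambda(y))/2\). For a non-principal ultrafilter \(\fu\) we obtain \(\sigma_\fu(\varphi)=\sigma_\fu(\psi)=\top\), whereas \(\varphi\wedge\psi=\bot\). So \eqref{eq:P} fails, and by Proposition~\ref{prop:sharp} the criterion of \cite[Theorem~3.11]{CHP26} does not extend to all frames.
\end{example}

\begin{remark}
The object \((P,\alpha)\) in the proof of Theorem~\ref{thm:fam} also bears on exponentiability. For \((B,\beta)\) in \(\Lax{\Top}{\Gamma P}\), define \(\delta\colon B^P\to\Gamma P\) by \(\delta(h)=\{p\mid p\in\beta(h(p))\}\). This map is continuous, because \(R_\delta\) is the inverse image of \(R_\beta\) under \((h,p)\mapsto(h(p),p)\). A continuous map \(k\colon P\times C\to B\) is a morphism \((P,\alpha)\times(C,\gamma)\to(B,\beta)\) exactly when \(\gamma(c)\subseteq\delta(k(-,c))\) for all \(c\). Hence \((P,\alpha)\) is exponentiable. Yet, for non-isolated \(p_0\), the map \(\alpha(p_0)\wedge-\) does not preserve the supremum \(P=\bigvee_{p\neq p_0}\{p\}\).

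So, over an injective space, preservation of suprema by all maps \(\alpha(a)\wedge-\) is not necessary for exponentiability, contrary to Theorem~2.5 in the arXiv version of \cite{CHP26}. The proof of Proposition~2.4 there treats an infinite pointwise supremum of continuous maps as continuous. The results of that paper on descent do not depend on these statements, and neither do ours.
\end{remark}

\end{document}
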